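\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Des}{\mathfrak{Des}}
\newcommand{\Funct}{\mathrm{Funct}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cell}[1]{\langle #1\rangle}

\title{Descent for 2-Functors on Path 2-Groupoids\\ via Small Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Waldorf proved that locally trivializable 2-functors on the path 2-groupoid of a smooth manifold are equivalent to their descent data. In this article we give a short proof of their theorem. We show that the path 2-groupoid is presented, up to equivalence, by arbitrarily small smooth simplices of rank at most two. Since small simplices lift along a surjective submersion, the theorem reduces to descent along a surjection of sets.
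\end{abstract}

\tableofcontents

\section{Introduction}

In the approach of Schreiber and Waldorf \cite{SWgerbes}, a gerbe with connection over a smooth manifold $M$ is described by its parallel transport, a 2-functor
\[
F\colon \PP(M)\to T
\]
from the path 2-groupoid of $M$ to some 2-category $T$. Its local type is prescribed by a 2-functor $i\colon\Gr\to T$ defined on a strict 2-groupoid. The link to cocycle descriptions of gerbes is the main theorem of \cite{SW}, an equivalence
\begin{equation}\label{eq:main}
\Des^2(i)_M\;\cong\;\Funct_i(\PP(M),T)
\end{equation}
between descent data and locally $i$-trivializable 2-functors.

The only earlier proof that we know is the one in \cite{SW}, which extends the one-dimensional argument of \cite{SWtransport}. It uses a codescent 2-groupoid with two kinds of generating 1-morphisms, six kinds of generating 2-morphisms and five families of relations. Uniqueness of lifts to this 2-groupoid is shown by eliminating the generators kind by kind. A section 2-functor and a pairing 2-functor then produce an inverse to the extraction of descent data, and both composites are computed.

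The proof given here needs none of these constructions, and takes only definitions from \cite{SW}. Its idea is that \emph{a 2-functor on $\PP(M)$ is itself a descent datum}, namely on the simplicial set of small simplices in $M$. Two descent constructions commute, so descent along a cover can be checked one simplex at a time. For a single simplex it amounts to choosing a lift.

In Section \ref{sec:formal} we recall the definitions and prove the formal properties of descent that we need. These are of a standard kind. The descent 2-category is discussed by Street \cite{Street}, its invariance under equivalences, for 2-groupoids, by Yekutieli \cite{Yek} and Prasma \cite{Prasma}, and descent for bisimplicial objects by Nikolaus and Schweigert \cite[Section 7]{NS}.

In Section \ref{sec:pres} we prove that small simplices present $\PP(M)$ (Proposition \ref{prop:pres}). This is the geometric part of the proof. All coherence questions in it are settled by one lemma on convex sets, which is proved by shrinking the set to a point. The method combines acyclic models \cite{EM} with a contraction familiar from Vietoris--Rips complexes \cite{Haus}. Related van Kampen theorems for topological spaces, with no rank conditions, are proved in \cite{BKP,Treu}. Berwick-Evans and Pavlov \cite{BEP} likewise give up sitting instants in order to obtain locality, in dimension one.

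In Section \ref{sec:equiv} we deduce from one commutative square that all 2-functors on path 2-groupoids satisfy descent (Proposition \ref{prop:descent}). The equivalence \eqref{eq:main} follows for arbitrary $T$ and $i$, realized by the same span as in \cite{SW} (Theorem \ref{th:main}).

The appendix contains a short proof of a lemma of Faria Martins and Picken \cite{FMP} on spheres of rank one, in the form in which we use it.

\section{Local Trivializations and Descent Data}\label{sec:formal}

In this section we fix the setting and collect the categorical part of the argument.

2-categories and 2-functors are weak unless called strict. We write $\bullet$ for vertical composition, and $\circ$ or juxtaposition for horizontal composition. We use the following textbook facts \cite{Gur,JY}. A 2-functor is an equivalence if and only if it is essentially surjective and an equivalence on all Hom-categories. Every 2-category is equivalent to a strict one whose 1-morphisms are strings of the original 1-morphisms; accordingly, we suppress associators and unit constraints. Every equivalence $t$ in a 2-category extends to an \emph{adjoint equivalence}: there are $\bar t$ and invertible 2-morphisms $i_t\colon\bar t t\Rightarrow\id$ and $j_t\colon\id\Rightarrow t\bar t$ satisfying the zigzag identities.

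\subsection{The Path 2-Groupoid and Local Trivializations}

Let $I=[0,1]$. A smooth map has \emph{rank $\le k$} if its differential has rank $\le k$ at every point. A \emph{path} is a smooth map $I\to M$ that is constant near both ends. A \emph{bigon} is a smooth homotopy $\Sigma(s,t)$ between paths that is constant near $t=0$ and near $t=1$, and independent of $s$ near $s=0$ and near $s=1$. These conditions are called \emph{sitting instants}. By rescaling, we also allow other intervals and rectangles as domains.

The strict 2-groupoid $\PP(M)$ \cite[Section 2.1]{SWsmooth} has the points of $M$ as objects. Its 1-morphisms are paths modulo bigons of rank $\le1$. Its 2-morphisms are bigons modulo homotopies $H(r,s,t)$ of rank $\le 2$ with sitting instants, whose faces $t=0,1$ are constant and whose faces $s=0,1$ have rank $\le1$. Bigons of rank $\le 1$ represent identities. In particular, every 2-morphism $[\gamma]\Rightarrow[\gamma']$ is represented by a bigon from $\gamma$ to $\gamma'$.

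Fix a strict 2-groupoid $\Gr$ and a 2-functor $i\colon\Gr\to T$. Let $\pi\colon Y\to M$ be a surjective submersion. A \emph{$\pi$-local $i$-trivialization} of $F\colon\PP(M)\to T$ consists of a strict 2-functor $\triv\colon\PP(Y)\to\Gr$ and a pseudonatural adjoint equivalence $t\colon\pi^*F\to i\circ\triv$. The triples $(F,\triv,t)$ are the objects of a 2-category $\Triv^2_\pi(i)$. The 2-functors $F$ that admit a trivialization for some $\pi$ are the objects of a 2-category $\Funct_i(\PP(M),T)$. In both cases the morphisms are all pseudonatural transformations and modifications between the 2-functors $F$.

\subsection{Descent Data}

Let $A^\bullet$ be a cosimplicial 2-category, with strict 2-functors as structure maps. For a cell $z$ of $A^p$ we write $z_{k_0\dots k_p}$ for its image under the structure map given by $l\mapsto k_l$.

\begin{definition}
An object of the 2-category $\Des\, A^\bullet$ is a tuple $(x,g,\psi,f)$ of an object $x$ of $A^0$, a 1-morphism $g\colon x_0\to x_1$ in $A^1$, and invertible 2-morphisms $\psi\colon\id_x\Rightarrow g_{00}$ in $A^0$ and $f\colon g_{12}g_{01}\Rightarrow g_{02}$ in $A^2$, such that
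\begin{equation}\tag{D1}
f_{011}\bullet(\psi_1g)=\id_g=f_{001}\bullet(g\psi_0),\qquad
f_{023}\bullet(g_{23}f_{012})=f_{013}\bullet(f_{123}g_{01})
\end{equation}
in $A^1$ and $A^3$. A 1-morphism is a pair of $h\colon x\to x'$ in $A^0$ and an invertible $\varepsilon\colon h_1g\Rightarrow g'h_0$ in $A^1$, such that
\begin{equation}\tag{D2}
\varepsilon_{00}\bullet(h\psi)=\psi'h,\qquad
\varepsilon_{02}\bullet(h_2f)=(f'h_0)\bullet(g'_{12}\varepsilon_{01})\bullet(\varepsilon_{12}g_{01})
\end{equation}
in $A^0$ and $A^2$. A 2-morphism is a 2-morphism $\mu\colon h\Rightarrow h'$ in $A^0$ such that, in $A^1$,
\begin{equation}\tag{D3}
\varepsilon'\bullet(\mu_1g)=(g'\mu_0)\bullet\varepsilon .
\end{equation}
Composition is that of $A^0$, together with pasting of the squares $\varepsilon$.
\end{definition}

Write $Y^{[k]}$ for the $k$-fold fibre product of $Y$ over $M$, and put
\[
\Des_\pi(T):=\Des\;\Funct(\PP(Y^{[\bullet+1]}),T).
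\]
Here $g$ is automatically an equivalence: $f$ and $\psi$ show that its pullback along the flip of $Y^{[2]}$ is a weak inverse. The 2-category $\Des^2_\pi(i)$ of \cite{SW} has as objects the tuples $(\triv,g,\psi,f)$ in which $\triv\colon\PP(Y)\to\Gr$ is strict and $(i\circ\triv,g,\psi,f)$ is an object of $\Des_\pi(T)$. Its morphisms are those of $\Des_\pi(T)$. (In \cite{SW} a weak inverse of $g$ is also recorded; the morphisms do not refer to it.)

\subsection{Formal Properties of Descent}

We may replace $g$ by an isomorphic 1-morphism and conjugate $\psi$ and $f$ accordingly; this gives an equivalent object. Likewise we may replace $h$ by an isomorphic 1-morphism. The first lemma does the same for $x$.

\begin{lemma}\label{lem:transport}
Let $X=(x,g,\psi,f)$ be an object of $\Des\,A^\bullet$. Every adjoint equivalence $t\colon x\to x'$ in $A^0$ lifts to an adjoint equivalence from $X$ to
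\[
X^t:=\big(x',\;\; t_1g\bar t_0,\;\; (t\psi\bar t)\bullet j_t,\;\; (t_2f\bar t_0)\bullet(t_2g_{12}(i_t)_1g_{01}\bar t_0)\big).
\]
A 1-morphism $(h,\varepsilon)$ is an equivalence whenever $h$ is one.
\end{lemma}

\begin{proof}
Equip $t$ with the 2-morphism $t_1g(i_t)_0^{-1}$ and $\bar t$ with $(i_t)_1g\bar t_0$. We need (D1) for $X^t$, (D2) for $t,\bar t$, and (D3) for $i_t,j_t$. In each equation, move $i_t$ and $j_t$ past $\psi$ and $f$ by the interchange law, and cancel them by invertibility and the zigzag identities. What remains is (D1) for $X$ in the first case, and a tautology in the others. For the last claim take $t=h$. Then $(h,\varepsilon)\circ\bar t$ is isomorphic to a 1-morphism of the form $(\id,\varepsilon')$, which has the inverse $(\id,\varepsilon'^{-1})$.
\end{proof}

\begin{lemma}\label{lem:levelwise}
Let $\Phi^p\colon A^p\to B^p$ be strict 2-functors commuting with the structure maps. If $\Phi^0,\Phi^1,\Phi^2$ are equivalences and $\Phi^3$ is faithful on Hom-categories, then $\Des\,A^\bullet\to\Des\,B^\bullet$ is an equivalence.
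\end{lemma}

\begin{proof}
All four 2-functors are faithful on Hom-categories, so they reflect (D1)--(D3). It remains to lift the data. A 2-morphism $\mu$ lifts uniquely along $\Phi^0$. In a 1-morphism between objects of the image, replace $h$ by a 1-morphism in the image of $\Phi^0$, and lift $\varepsilon$ along $\Phi^1$. In an object, first replace $x$ by an object in the image of $\Phi^0$, using Lemma \ref{lem:transport}. Then replace $g$ by a 1-morphism in the image of $\Phi^1$, and lift $\psi$ and $f$ along $\Phi^0$ and $\Phi^2$.
\end{proof}

\begin{lemma}\label{lem:fubini}
For a bicosimplicial 2-category $A^{\bullet,\bullet}$ there is an isomorphism
\[
\Des_p\Des_q\,A^{p,q}\cong\Des_q\Des_p\,A^{p,q},
\]
where the subscript names the cosimplicial variable.
\end{lemma}

\begin{proof}
An object on the left consists of an object $(x,g,\psi,f)$ of $\Des\,A^{0,\bullet}$, an object $(x,g',\psi',f')$ of $\Des\,A^{\bullet,0}$ with the same $x$, and an invertible 2-morphism $\chi$ in $A^{1,1}$ filling the square formed by $g$ and $g'$. The remaining conditions are (D2) for $(g',\chi)$, and (D3) for $\psi'$ and $f'$. The last two equations are exactly (D2) for $(g,\chi^{-1})$. So the description is symmetric in $p$ and $q$.

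A 1-morphism consists of $h$ in $A^{0,0}$, $\varepsilon$ in $A^{0,1}$ and $\varepsilon'$ in $A^{1,0}$, such that $(h,\varepsilon)$ and $(h,\varepsilon')$ satisfy (D2) and one cube in $A^{1,1}$ commutes. The pairs of opposite faces of this cube are given by $\varepsilon$, by $\varepsilon'$, and by the $\chi$ of source and target. A 2-morphism is a 2-morphism of $A^{0,0}$ satisfying (D3) in both directions. These descriptions, and the compositions, are symmetric as well.
\end{proof}

For a set $B$, let $T^B$ be the product of copies of $T$ indexed by $B$.

\begin{lemma}\label{lem:sets}
Let $E\to B$ be a surjection of sets. Then pullback, with identities as descent data, is an equivalence $T^B\to\Des\,T^{E^{[\bullet+1]}}$.
\end{lemma}

\begin{proof}
Both sides are products over $B$, so we may assume that $B$ is a point. Choose $o\in E$. For an object $(x,g,\psi,f)$, put $h(a):=g(a,o)$ and $\varepsilon(a,b):=f(a,b,o)$. By (D1) this is a 1-morphism to the constant object $x(o)$. It is an equivalence by Lemma \ref{lem:transport}, since $g(o,a)$ is a weak inverse of $g(a,o)$. For a 1-morphism $(h,\varepsilon)$ between constant objects, (D2) shows that $\varepsilon(o,a)\colon h(a)\Rightarrow h(o)$ is an isomorphism to a constant 1-morphism. Between constant 1-morphisms, (D3) says that $\mu$ is constant.
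\end{proof}

\section{A Presentation of the Path 2-Groupoid}\label{sec:pres}

In this section we rewrite 2-functors on $\PP(M)$ as descent data on small simplices.

\subsection{The 2-Category of a Simplicial Set}

Let $K$ be a simplicial set. A \emph{string} is a finite sequence of consecutive edges. The following is a variant of the Whitehead 2-groupoid of \cite{MS}, in which edges are not formally inverted.

\begin{definition}
The strict 2-category $\CC(K)$ has the vertices of $K$ as objects. Its 1-morphisms are strings, up to insertion and deletion of degenerate edges. Its 2-morphisms are generated by an invertible 2-morphism $\sigma\colon\sigma_{12}\sigma_{01}\Rightarrow\sigma_{02}$ for each triangle $\sigma$. The relations say that degenerate triangles are identities, and that
\[
\tau_{023}\bullet(\tau_{23}\tau_{012})=\tau_{013}\bullet(\tau_{123}\tau_{01})
\]
for each tetrahedron $\tau$.
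\end{definition}

A 2-functor $F\colon\CC(K)\to T$ gives an object of $\Des\,T^{K_\bullet}$: take for $x$ and $g$ its values on vertices and edges, for $\psi$ its inverse unitors, and for $f(\sigma)$ its compositor followed by $F(\sigma)$. Transformations and modifications give morphisms, by taking components at vertices and edges.

\begin{lemma}\label{lem:free}
This strict 2-functor $\Funct(\CC(K),T)\to\Des\,T^{K_\bullet}$ is an equivalence.
\end{lemma}

\begin{proof}
The 1-morphisms of $\CC(K)$ are freely generated by the non-degenerate edges. So a pseudonatural transformation is the same as a family of components at vertices and edges, subject to two conditions: at degenerate edges it is given by the unitors, and it is natural for the generating triangles. This is (D2). The axiom for a modification need only be checked on edges, where it is (D3). Hence we have isomorphisms on Hom-categories.

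Given an object $(x,g,\psi,f)$, use $\psi$ to replace $g$ by identities on degenerate edges. Then $\psi=\id$, and (D1) becomes the list of relations of $\CC(K)$. So the data define a strict 2-functor from $\CC(K)$ to the strictification of $T$, and hence a preimage.
\end{proof}

\subsection{Small Simplices in a Convex Set}

From now on a \emph{simplex} is a smooth map defined on a compact standard simplex $\Delta^q$, where $\Delta^1=I$. No sitting instants are required. The letter $D$ stands for a compact convex subset of some $\mathbb R^k$ with non-empty interior. For $0<\delta\le\infty$, let $D_\delta$ be the simplicial set of simplices in $D$ of diameter $<\delta$.

Let $K$ be a simplicial set of simplices that is closed under precomposition with affine maps, such as $D_\delta$. Then all 1-morphisms of $\CC(K)$ are equivalences. Indeed, compose an edge with the affine maps $\Delta^2\to I$ with vertex values $(0,1,0)$ and $(1,0,1)$; these two triangles show that the reversed edge is a weak inverse.

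\begin{lemma}\label{lem:convex}
Between any two parallel 1-morphisms of $\CC(D_\delta)$ there is exactly one 2-morphism.
\end{lemma}

\begin{proof}
We may assume $0\in D$. A parallel pair of 1-morphisms or of 2-morphisms involves finitely many simplices, so it comes from $\CC(D_{\delta'})$ for some $\delta'<\delta$. For $s\in I$ let
\[
m_s\colon\CC(D_{\delta'})\to\CC(D_\delta)
\]
be induced by multiplication with $s$. Call $s$ \emph{good} if $m_s$ makes parallel 1-morphisms isomorphic and parallel 2-morphisms equal. Clearly $0$ is good, and we have to show that $1$ is good.

Suppose $|s-s'|\operatorname{diam}D\le\delta-\delta'$. For $\sigma\in D_{\delta'}$ the prism $(z,r)\mapsto((1-r)s+rs')\,\sigma(z)$ has diameter $<\delta$. With their standard triangulations, these prisms define a pseudonatural transformation $m_s\to m_{s'}$. Its component at a vertex is the edge swept out by that vertex. Its component at an edge is the triangle $011'$ of the prism, followed by the inverse of $00'1'$. Naturality for a triangle follows from the relations of the three tetrahedra $0122'$, $011'2'$ and $00'1'2'$. The components at vertices are equivalences, so $s$ is good if and only if $s'$ is. Finitely many such steps lead from $0$ to $1$.
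\end{proof}

\subsection{Small Simplices in a Manifold}

Let $S(M)$ be the simplicial set of simplices of rank $\le2$ in $M$. We call a simplicial subset $K\subseteq S(M)$ \emph{covering} if
\begin{itemize}
\item[(K1)] it is closed under precomposition with all smooth maps between standard simplices, and
\item[(K2)] for some open cover of $M$, it contains every simplex of $S(M)$ that lies in a member of the cover.
\end{itemize}

Fix a path $\beta\colon I\to I$ from $0$ to $1$. For a string $w$ of $n$ edges, let $w\beta\colon[0,n]\to M$ be the path obtained by precomposing each edge with $\beta$ and concatenating. The empty string gives a constant path.

Let $c\colon D\to M$ have rank $\le2$, and let $u,v$ be parallel strings in $D$. By linear interpolation there is a bigon $B\colon u\beta\Rightarrow v\beta$ in $D$, and the class
\[
c[u,v]:=[c\circ B]
\]
in $\PP(M)$ does not depend on $B$. Hence vertical and horizontal composites of such classes, for strings that are composable in $D$, are again of this form. If $D=I$, then $c[u,v]$ is an identity.

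Writing $kl$ for the affine edge between vertices $k$ and $l$ of a standard simplex, we define a strict 2-functor, which is the identity on objects, by
\[
\ev\colon\CC(K)\to\PP(M),\qquad \ev(w):=[w\beta],\qquad \ev(\sigma):=\sigma[(01,12),(02)].
\]
The relations are respected: a degenerate triangle factors through $I$, and both sides of the relation for $\tau$ are sent to $\tau[(01,12,23),(03)]$. The 2-functor $\ev$ is strictly natural in $(M,K)$.

\begin{proposition}\label{prop:pres}
If $K\subseteq S(M)$ is covering, then $\ev\colon\CC(K)\to\PP(M)$ is an equivalence.
\end{proposition}

To prepare the proof we push Lemma \ref{lem:convex} forward to $M$. A map $c\colon D\to M$ of rank $\le2$ sends $D_\delta$ into $K$ for small $\delta$, by (K2) and Lebesgue's lemma. If $c\in K$, then (K1) allows $\delta=\infty$. For parallel strings $u,v$ in $D_\delta$, let
\[
c\cell{u,v}\colon cu\Rightarrow cv
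\]
be the image in $\CC(K)$ of the unique 2-morphism $u\Rightarrow v$. By uniqueness it is independent of $\delta$, and
\begin{equation}\label{eq:rules}
\begin{gathered}
c\cell{v,w}\bullet c\cell{u,v}=c\cell{u,w},\qquad
c\cell{u',v'}\circ c\cell{u,v}=c\cell{u'u,v'v},\\
(c\varphi)\cell{u,v}=c\cell{\varphi u,\varphi v}.
\end{gathered}
\end{equation}
In the last rule $\varphi\colon D'\to D$ is a smooth map sending $D'_{\delta'}$ into $D_\delta$, and $u,v$ lie in $D'_{\delta'}$. Moreover $\ev(c\cell{u,v})=c[u,v]$, because this holds for the generators of $\CC(D_\delta)$.

For a curve $\gamma$ defined on $[0,n]$, let $\gamma^N$ be the string of its $nN$ pieces of parameter length $1/N$. Each argument below involves finitely many maps, and $N$ is taken large enough for all of them. We use $c\cell{u,v}$ in dimensions one, two and three.

\smallskip\noindent\emph{Edges.} For an edge $e$ of $K$ put $\theta_e:=e\cell{\id_I,\beta^N}$. Horizontal composition gives $\theta_w\colon w\Rightarrow(w\beta)^N$ for every string $w$. We have $\ev(\theta_w)=\id$, and $\theta_w=\id$ if all edges of $w$ are constant.

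\smallskip\noindent\emph{Rectangles.} Let $R=[0,m]\times[0,n]$ with positive integers $m,n$, and let $\Sigma\colon R\to M$ be smooth and constant on each of the sides $t=0$ and $t=n$. Let $u,v$ be the two routes along $\partial R$ from $(0,0)$ to $(m,n)$, cut into segments of length $1/N$. Put
\[
\cell\Sigma:=\Sigma\cell{u,v}\colon\Sigma(0,\cdot)^N\Rightarrow\Sigma(m,\cdot)^N .
\]
By \eqref{eq:rules}, this turns stacking of bigons into vertical composition, and placing them side by side into horizontal composition. If $\Sigma$ is a bigon, then
\begin{equation}\label{eq:evsigma}
\ev\cell\Sigma=\Sigma[u,v]=[\Sigma].
\end{equation}
Indeed, modify $\id_R$ within the sitting instants of $\Sigma$, dragging the ends of each row along the sides into the corners $(0,0)$ and $(m,n)$. This gives a bigon $B$ in $R$ between the two routes with $\Sigma\circ B=\Sigma$.

\smallskip\noindent\emph{Boxes.} Let $H\colon I\times R\to M$ have rank $\le2$ and be constant on the twelve edges of the box. Consider the six monotone routes along these edges from one corner to the opposite one. They form a hexagon whose sides cross one face each, and this hexagon commutes by \eqref{eq:rules}. Since $H$ sends the edges of the box to identities, we obtain the \emph{box rule}: if $\cell\Sigma=\id$ for five faces $\Sigma$ of $H$, then also for the sixth.

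\begin{proof}[Proof of Proposition \ref{prop:pres}]
We show that $\ev$ is essentially surjective, full and faithful on Hom-categories. For every path $\gamma$ we have $[\gamma]=\ev(\gamma^N)$. Next, let $w,w'$ be parallel strings, padded with constant edges to the same positive length. A 2-morphism $\ev(w)\Rightarrow\ev(w')$ is represented by a bigon $\Sigma\colon w\beta\Rightarrow w'\beta$. By \eqref{eq:evsigma} it is the image of $\theta_{w'}^{-1}\bullet\cell\Sigma\bullet\theta_w$.

In $\CC(K)$ all 1-morphisms are equivalences and all 2-morphisms are invertible. For faithfulness it therefore suffices to consider $\alpha\colon\id_x\Rightarrow\id_x$ with $\ev(\alpha)=\id$, and to show $\alpha=\id$.

We first find a bigon $\Sigma$ with $\cell\Sigma=\alpha$ for all large $N$. Call $\sigma\cell{a,b}$ a \emph{block} if $\sigma\in K$ and $a,b$ are parallel strings of equal length in the domain of $\sigma$. For a bigon $B\colon a\beta\Rightarrow b\beta$ in that domain, with $m=1$, the rules \eqref{eq:rules} give
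\begin{equation}\label{eq:block}
\cell{\sigma\circ B}=\sigma\cell{(a\beta)^N,(b\beta)^N}=\theta_{\sigma b}\bullet\sigma\cell{a,b}\bullet\theta_{\sigma a}^{-1}.
\end{equation}
A generator of $\CC(K)$ is a block, with $a=(01,12)$ and $b=(02,22)$. So is the identity of an edge, and so is the identity that moves a constant edge past another edge, with $a=(00,01)$ and $b=(01,11)$. Inverses of blocks are blocks. Write $\alpha$ as a vertical composite of whiskered generators and their inverses, and pad with constant edges. We obtain strings $w_0,\dots,w_m$ of one common length, with $w_0=w_m$ constant, such that $\alpha$ is a composite
\[
w_0\Rightarrow w_1\Rightarrow\dots\Rightarrow w_m
\]
in which each step is a horizontal composite of blocks. Place the corresponding bigons $\sigma\circ B$ side by side, and stack the $m$ rows. The result is a bigon $\Sigma$, equal to $x$ near the boundary. By \eqref{eq:block},
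\[
\cell\Sigma=\theta_{w_m}\bullet\alpha\bullet\theta_{w_0}^{-1}=\alpha .
\]

Now $[\Sigma]=\ev(\alpha)=\id$, so there is a homotopy $H$ of rank $\le2$ from $\Sigma$ to the constant bigon. One face of $H$ is $\Sigma$ and three faces are constant. Each of the two other faces is a map $b$ of rank $\le1$, equal to $x$ near its boundary. By Lemma \ref{lem:rankone}, such a $b$ is a face of a box of rank $\le2$ whose other faces are constant. The box rule gives $\cell b=\id$. Applied to $H$, it then gives $\alpha=\cell\Sigma=\id$.
\end{proof}

\section{Equivalence of Local and Global Data}\label{sec:equiv}

In this section we combine the two preceding sections and prove the main theorem.

\subsection{The Case of a Fixed Cover}

Let $\pi\colon Y\to M$ be a surjective submersion.

\begin{proposition}\label{prop:descent}
For every 2-category $T$, pullback with identities as descent data is an equivalence
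\[
\pi^\sharp\colon\Funct(\PP(M),T)\to\Des_\pi(T).
\]
\end{proposition}

\begin{proof}
Let $K$ be the image of $S(Y)\to S(M)$. It satisfies (K1), and it satisfies (K2) because $\pi$ has local sections. Put $A^{p,q}:=T^{S_q(Y^{[p+1]})}$, and consider the square
\[
\begin{CD}
\Funct(\PP(M),T) @>{\pi^\sharp}>> \Des_p\,\Funct(\PP(Y^{[p+1]}),T)\\
@VVV @VVV\\
\Des_q\,T^{K_q} @>>> \Des_q\Des_p\,A^{p,q}\cong\Des_p\Des_q\,A^{p,q}.
\end{CD}
\]
The vertical arrows precompose with $\ev$ and evaluate on simplices. The bottom arrow is induced by the pullbacks $\Phi^q\colon T^{K_q}\to\Des_p\,A^{p,q}$, and the isomorphism is Lemma \ref{lem:fubini}. The square commutes: both composites evaluate on the projections of simplices of $Y$, and insert identities in the $p$-direction.

The left arrow is an equivalence by Proposition \ref{prop:pres} and Lemma \ref{lem:free}. The same results apply to each $S(Y^{[p+1]})$, so the right arrow is an equivalence by Lemma \ref{lem:levelwise}.

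For $q\le2$ the rank condition on $q$-simplices is empty. Hence $S_q(Y^{[p+1]})$ is the $(p+1)$-fold fibre product of the surjection of sets $S_q(Y)\to K_q$, and $\Phi^q$ is an equivalence by Lemma \ref{lem:sets}. Since $S_3(Y)\to K_3$ is surjective, $\Phi^3$ is faithful on Hom-categories. By Lemma \ref{lem:levelwise} the bottom arrow is an equivalence. Therefore so is $\pi^\sharp$.
\end{proof}

Let $(F,\triv,t)$ be an object of $\Triv^2_\pi(i)$. By Lemma \ref{lem:transport}, $t$ lifts to an adjoint equivalence $\pi^\sharp F\to(\pi^\sharp F)^t$, whose target has the underlying 2-functor $i\circ\triv$. Conjugating $\pi^\sharp$ by these adjoint equivalences gives a 2-functor
\[
\Ex_\pi\colon\Triv^2_\pi(i)\to\Des^2_\pi(i),\qquad
(F,\triv,t)\mapsto(\pi^\sharp F)^t,\qquad
\rho\mapsto t'\circ\pi^\sharp\rho\circ\bar t,
\]
with compositors given by $i_t$ and unitors by $j_t^{-1}$. Written out, $g=t_1\bar t_0$, $\psi=j_t$ and $f=t_2(i_t)_1\bar t_0$. This is the extraction 2-functor of \cite{SW}.

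\begin{proposition}\label{prop:ex}
The 2-functor $\Ex_\pi$ is an equivalence.
\end{proposition}

\begin{proof}
On Hom-categories it is $\pi^\sharp$ followed by composition with equivalences. Let $X=(\triv,g,\psi,f)$ be an object of $\Des^2_\pi(i)$. Proposition \ref{prop:descent} provides a 2-functor $F$ and an adjoint equivalence $\pi^\sharp F\to X$. Its underlying transformation $t\colon\pi^*F\to i\circ\triv$ is a local trivialization, and $\Ex_\pi(F,\triv,t)\simeq\pi^\sharp F\simeq X$.
\end{proof}

\subsection{Passage to the Direct Limit}

We recall the direct limits $\Triv^2(i)_M$ and $\Des^2(i)_M$ over all surjective submersions. An object is a pair $(\pi,X)$, with $X$ an object of $\Triv^2_\pi(i)$ or $\Des^2_\pi(i)$, respectively. A 1-morphism $(\pi_1,X_1)\to(\pi_2,X_2)$ is a common refinement $Z$ of $Y_1$ and $Y_2$, with a 1-morphism between the restrictions of $X_1$ and $X_2$ to $Z$. A 2-morphism is represented by a common refinement $W$ of $Z$ and $Z'$, with a 2-morphism between the restrictions to $W$. Two representatives are identified if they agree on their fibre product.

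As for bundle gerbes \cite{Wal}, we understand common refinements to be surjective submersions $Z\to Y_1\times_MY_2$ and $W\to Z\times_{Y_1\times_MY_2}Z'$, so that all fibre products that occur cover $M$. Compositions are computed after restriction to fibre products. Restrictions along two maps into the same cover are identified, trivially for trivialized 2-functors and by $g$ and $\varepsilon$ for descent data. On $Y^{[2]}$ this gives the identity 1-morphisms.

The 2-functors $\Ex_\pi$ are given by formulas in $t,\bar t,i_t,j_t$. So they commute with restrictions, and they carry the trivial identifications to those given by $g=t_1\bar t_0$ and $\varepsilon$. Hence they induce a 2-functor $\Ex$ between the limits. Let $v$ be the 2-functor that forgets covers and trivializations.

\begin{theorem}[{\cite[Theorem 4.2.2]{SW}}]\label{th:main}
Let $M$ be a smooth manifold, $T$ a 2-category, $\Gr$ a strict 2-groupoid and $i\colon\Gr\to T$ a 2-functor. Then both 2-functors in the span
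\[
\Des^2(i)_M\xleftarrow{\;\Ex\;}\Triv^2(i)_M\xrightarrow{\;\;v\;\;}\Funct_i(\PP(M),T)
\]
are equivalences of 2-categories.
\end{theorem}

\begin{proof}
Proposition \ref{prop:ex} for the covers $Y$ shows that $\Ex$ is essentially surjective on objects. For the covers $Z$ it shows that $\Ex$ is essentially surjective on 1-morphisms. For each $W$ it gives a bijection between representatives of 2-morphisms. These bijections commute with restriction, so they induce a bijection on equivalence classes. Thus $\Ex$ is an equivalence.

The 2-functor $v$ is surjective on objects by definition. It is surjective on 1-morphisms and 2-morphisms, since we may take for $Z$ and $W$ the fibre products themselves. It is injective on parallel 2-morphisms, since restriction does not change the underlying modification.
\end{proof}

\appendix

\section{Spheres of Rank One}

The following lemma is due to Faria Martins and Picken \cite[Appendix]{FMP}, who use it to show that vertical composition in $\PP(M)$ is well defined. We prove it by the classical device of pushing a small set into the skeleton of a generic grid.

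\begin{lemma}\label{lem:rankone}
Let $R$ be a rectangle, and let $b\colon R\to M$ have rank $\le1$ and be equal to $x$ near $\partial R$. Then there is a smooth homotopy of rank $\le2$, relative to $\partial R$, from $b$ to the constant map.
\end{lemma}

\begin{proof}
Embed $M$ in $\mathbb R^k$ with $x=0$, and choose a smooth retraction $\rho\colon V\to M$ of an open neighbourhood. We use the maximum norm. After rescaling, $V$ contains all points within distance $4$ of the compact set $X:=b(R)$.

By Sard's theorem, the projection of $X$ to each coordinate plane has measure zero. So there is $a\in(0,1)^k$ such that each $z\in X$ satisfies $z_l\in a_l+\mathbb Z$ for at most one $l$. For small $\eta>0$, the open set
\[
U:=\{z\in\mathbb R^k : \operatorname{dist}(z_l,a_l+\mathbb Z)\le\eta\text{ for at most one }l\}
\]
contains $X$, and $\eta<a_l<1-\eta$ for all $l$. Then $U$ also contains the edges of the integer grid. Choose smooth non-decreasing functions $q_l\colon\mathbb R\to\mathbb R$ with $q_l=n$ on $[n-1+a_l+\eta,\;n+a_l-\eta]$ for all $n\in\mathbb Z$. The map $Q:=q_1\times\dots\times q_k$ fixes $0$ and moves points by at most $1$. On $U$ it has rank $\le1$ and takes values in the edges of the grid.

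Let $\Gamma$ be the finite graph formed by the edges that meet $Q(X)$. Since $\pi_2(\Gamma)=0$, the map $Q\circ b$ is null-homotopic in $\Gamma$ relative to $\partial R$. By smooth approximation it has a smooth null-homotopy $G$, relative to $\partial R$, in the open neighbourhood $\{z\in U:\operatorname{dist}(z,X)<3\}$ of $\Gamma$. Then $Q\circ G$ is a null-homotopy of $Q^2\circ b$ in $V$, of rank $\le1$.

The linear homotopy from $b$ to $Q^2\circ b$ also lies in $V$ and fixes $\partial R$. It factors through $\id_I\times b$, so it has rank $\le2$. Concatenate the two homotopies, with sitting instants, and compose with $\rho$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BEP} D.~Berwick-Evans and D.~Pavlov, \emph{Smooth one-dimensional topological field theories are vector bundles with connection}, arXiv:1501.00967.

\bibitem{BKP} R.~Brown, K.~H.~Kamps and T.~Porter, \emph{A homotopy double groupoid of a Hausdorff space II: a van Kampen theorem}, Theory Appl. Categ. 14 (2005), 200--220.

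\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{Acyclic models}, Amer. J. Math. 75 (1953), 189--199.

\bibitem{FMP} J.~Faria Martins and R.~Picken, \emph{On two-dimensional holonomy}, Trans. Amer. Math. Soc. 362 (2010), arXiv:0710.4310.

\bibitem{Gur} N.~Gurski, \emph{Coherence in Three-Dimensional Category Theory}, Cambridge University Press, 2013.

\bibitem{Haus} J.-C.~Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory for metric spaces}, in: Prospects in Topology, Ann. of Math. Stud. 138, Princeton University Press, 1995.

\bibitem{JY} N.~Johnson and D.~Yau, \emph{2-Dimensional Categories}, Oxford University Press, 2021.

\bibitem{MS} I.~Moerdijk and J.-A.~Svensson, \emph{Algebraic classification of equivariant homotopy 2-types, I}, J. Pure Appl. Algebra 89 (1993), 187--216.

\bibitem{NS} T.~Nikolaus and C.~Schweigert, \emph{Equivariance in higher geometry}, arXiv:1004.4558.

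\bibitem{Prasma} M.~Prasma, \emph{Higher descent data as a homotopy limit}, arXiv:1112.3072.

\bibitem{SWtransport} U.~Schreiber and K.~Waldorf, \emph{Parallel transport and functors}, arXiv:0705.0452.

\bibitem{SWsmooth} U.~Schreiber and K.~Waldorf, \emph{Smooth functors vs. differential forms}, Homology Homotopy Appl. 13 (2011), arXiv:0802.0663.

\bibitem{SWgerbes} U.~Schreiber and K.~Waldorf, \emph{Connections on non-abelian gerbes and their holonomy}, arXiv:0808.1923.

\bibitem{SW} U.~Schreiber and K.~Waldorf, \emph{Local theory for 2-functors on path 2-groupoids}, arXiv:1303.4663.

\bibitem{Street} R.~Street, \emph{Categorical and combinatorial aspects of descent theory}, arXiv:math/0303175.

\bibitem{Treu} D.~Treumann, \emph{Exit paths and constructible stacks}, arXiv:0708.0659.

\bibitem{Wal} K.~Waldorf, \emph{More morphisms between bundle gerbes}, arXiv:math/0702652.

\bibitem{Yek} A.~Yekutieli, \emph{Combinatorial descent data for gerbes}, arXiv:1109.1919.

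\end{thebibliography}

\end{document}
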